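\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\dd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dj}{\Delta_j}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Li}{{L^\infty}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\title{The sharp range of Besov spaces for the well-posedness\\ of an inviscid zero-Mach number system}
\author{Claude}
\date{Autonomous unpublished manuscript}

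\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small We determine the Besov spaces $B^s_{p,r}(\R^d)$, $s>0$, $d\geq2$, in which the zero-Mach number system for an inviscid heat-conducting gas is locally well-posed. Fanelli and Liao treated the spaces of Lipschitz functions with $2\leq p\leq4$. We prove that their theorem holds for all $1<p<\infty$, with no assumption of smallness or finite energy, and with continuous dependence on the data if $r<\infty$. It is false for $p=1$ and for $p=\infty$, where some smooth and arbitrarily small data have no solution.

For $p=\infty$, a Dini-type condition at infinity on the density restores well-posedness, even for non-decaying velocities, and this condition is optimal. Finally, norm inflation occurs in every one of these spaces which is not embedded in the Lipschitz class.}

\medbreak
\noindent\textbf{Keywords.} {\small Zero-Mach number system; Besov spaces; well-posedness; infinite energy; non-existence; norm inflation.}

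\medbreak
\noindent\textbf{Mathematics Subject Classification (2020).} {\small Primary: 35Q35. Secondary: 76N10, 35A01, 35R25.}

\section{Introduction}

An inviscid ideal gas which conducts heat and moves much more slowly than sound is described by
\begin{equation}\label{eq:orig}
\left\{\begin{array}{l}
\dd_t\rho+\dv(\rho v)=0,\\
\dd_t(\rho v)+\dv(\rho v\otimes v)+\nabla\Pi=0,\\
\dv(v+\kappa\rho^{-1}\nabla\rho)=0.
\end{array}\right.
\end{equation}
Here $t\geq0$, $x\in\R^d$ with $d\geq2$, and $\rho>0$, $v$, $\Pi$ are the density, the velocity and the pressure. The coefficient $\kappa=\kappa(\rho)$ is a given smooth positive function on $]0,\infty[$. The limit leading from the compressible equations to \eqref{eq:orig} was justified by Alazard \cite{A}. The same system models a mixture of two incompressible fluids obeying Fick's law.

We use the unknowns of \cite{DL,FL1}. Define $a(\rho)$, $b(\rho)$ and $\lambda(\rho)$ by
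$$
a'=\kappa,\qquad b'=-\kappa/\rho,\qquad a(1)=b(1)=0,\qquad \lambda=1/\rho,
$$
and set $u=v-\nabla b$, $\pi=\Pi-\dd_ta$. With the convention $(\dv(y\otimes z))^i=\dd_j(y^jz^i)$, System \eqref{eq:orig} becomes
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\dd_t\rho+u\cdot\nabla\rho-\Delta a=0,\\
\dd_tu+v\cdot\nabla u+\lambda\nabla\pi=\lambda H,\\
\dv u=0,
\end{array}\right.
\qquad
\begin{array}{l}
v=u+\nabla b,\\
H=\dv(v\otimes\nabla a)=u\cdot\nabla\nabla a+\dv(\nabla b\otimes\nabla a).
\end{array}
\end{equation}
Since $\rho v=\rho u-\nabla a$, the second equation has the conservative form
\begin{equation}\label{eq:cons}
\dd_t(\rho u)+\dv(\rho v\otimes v)+\nabla\pi=0 .
\end{equation}

Classical solutions in bounded domains were constructed in \cite{BSV}. In the whole space, Fanelli and Liao \cite{FL1} proved local existence and uniqueness for data $(\rho_0-1,u_0)$ in a Besov space $B^s_{p,r}$ of Lipschitz functions, provided that $2\leq p\leq4$. In \cite{FL2} they treated data in $B^s_{\infty,r}\cap L^2$, and indicated without details that the argument extends to $B^s_{p,r}\cap L^2$ for $p>1$. This covers $1<p<2$, where the energy is automatically finite. They also noted in \cite{FL1} that the restriction on $p$ can be traded for smallness of $\rho_0-1$.

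Similar restrictions appear for the density-dependent Euler equations ($\kappa\equiv0$) in the work of Danchin \cite{D} and Danchin and Fanelli \cite{DF}. Suleiman \cite{S} recently treated non-decaying planar solutions of those equations under a rotational symmetry. By contrast, the homogeneous Euler equations are well-posed for all $1\leq p\leq\infty$; see \cite[Chap.~7]{BCD}, \cite{PP}, and \cite{C} for the role of the pressure at infinity. The difference lies in the pressure equation: for a general coefficient $\lambda$, $L^p$ gradient estimates hold only for $p$ close to $2$ \cite{M}.

\medbreak
We show that the exact range for System \eqref{eq:sys} is $1<p<\infty$, we find the optimal decay condition under which $p=\infty$ is admissible, and we prove that Lipschitz regularity is necessary.

The positive result rests on a \emph{sup-norm} estimate for the pressure, whose constant depends on the measure of the sets $\{|\rho-1|>\tau\}$. These measures stay under control along the flow, and all finite values of $p$ then follow by propagation of regularity. Estimates in $L^p$, $1<p<\infty$, are known for coefficients in $VMO$ \cite{IS} and for coefficients with a localized defect \cite{BLL}; see also \cite{Bu} in the context of fluids. We do not use them. We do borrow the Neumann series of Meyers \cite{M} and the frequency envelopes of Tao \cite{T}.

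The failure at $p=1$ and $p=\infty$ comes from the fact that diffusion changes the correlation between density and velocity, while momentum is conserved. For $p=1$ it is akin to the instantaneous spreading of Navier--Stokes flows (see \cite{BV}). For constant density and $d=2,3$, ill-posedness in borderline spaces is due to Bourgain and Li \cite{BL}. Our norm inflation has a different mechanism: it starts from $u_0=0$ and is driven by heat conduction.

\medbreak
The results are stated in Section \ref{s:results}, and Section \ref{s:tools} collects the tools. Well-posedness is proved in Section \ref{s:wp} and the negative results in Section \ref{s:ill}. The appendix contains the proof of the product and commutator estimates.

\section{Main results}\label{s:results}

Fix $0<\rho_*\leq1\leq\rho^*$ and write $\vr=\rho-1$, $\mu=\lambda-1$. The space $B^s_{p,r}$ is embedded in the Lipschitz class exactly when
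\begin{equation}\label{C}
s>1+\frac dp\,,\qquad\mbox{or}\qquad s=1+\frac dp\ \mbox{ and }\ r=1 .
\end{equation}
We denote by $E^s_{p,r}(T)$ the set of triplets $(\rho,u,\nabla\pi)$ such that $\rho_*\leq\rho\leq\rho^*$,
$$
\vr\in\wt C_T(B^s_{p,r})\cap\wt L^1_T(B^{s+2}_{p,r}),\qquad u\in\wt C_T(B^s_{p,r}),\qquad\nabla\pi\in\wt L^1_T(B^s_{p,r}),
$$
with weak-$*$ continuity in time if $r=\infty$ (see Section \ref{s:tools} for the notation), and
\begin{equation}\label{far}
\chi(LD)\nabla\pi\longrightarrow0\quad\mbox{in }\mathcal D'(]0,T[\times\R^d)\quad\mbox{as }L\to\infty .
\end{equation}
Condition \eqref{far} is automatic for $p<\infty$. For $p=\infty$ it holds if $\pi(t,x)=o(|x|)$. It excludes flows driven by a uniform pressure gradient, which destroy uniqueness even for $\rho\equiv1$ (see \cite{C}).

\begin{defin}
A \emph{profile} is a nonincreasing function $\Theta:\,]0,\infty[\to[0,\infty[$ such that $\int_0^1\log(1+\Theta(\tau))\,d\tau<\infty$. A function $f$ \emph{obeys} $\Theta$ if $\int(|f|-\tau)_+\,dx\leq\Theta(\tau)$ for all $\tau>0$.
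\end{defin}

In that case $|\{|f|>\tau\}|\leq2\Theta(\tau/2)/\tau$. Hence a bounded function obeys some profile if and only if
\begin{equation}\label{Dini}
\int_0^1\log\bigl(1+|\{|f|>\tau\}|\bigr)\,d\tau<\infty .
\end{equation}
Every $f\in L^q$, $1\leq q<\infty$, obeys $\Theta(\tau)=\|f\|_{L^q}^q\tau^{1-q}$. For $f=\omega(|x|)$, with $\omega$ bounded and nonincreasing, \eqref{Dini} is the Dini condition $\int_1^\infty\omega(R)\,dR/R<\infty$.

\begin{thm}\label{th:wp}
Let $(s,p,r)$ satisfy \eqref{C} with $1<p\leq\infty$, and let $M>0$. Consider the data such that
\begin{equation}\label{data}
\rho_*\leq\rho_0\leq\rho^*,\qquad\dv u_0=0,\qquad\|\vr_0\|_{B^s_{p,r}}+\|u_0\|_{B^s_{p,r}}\leq M .
\end{equation}
If $p=\infty$, and only in that case, assume also that $\vr_0$ obeys a fixed profile $\Theta$.

Then there is $T>0$, depending only on $d,s,p,r,\kappa,\rho_*,\rho^*,M$ (and on $\Theta$ if $p=\infty$), such that each of these data gives rise to a unique solution of \eqref{eq:sys} in $E^s_{p,r}(T)$. The solutions are uniformly bounded in that space. If $r<\infty$, the map $(\vr_0,u_0)\mapsto(\vr,u)$ is continuous from this set of data, with the topology of $B^s_{p,r}$, to $C([0,T];B^s_{p,r})$.
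\end{thm}

\begin{rem}
For $p=\infty$, the assumption $(\vr_0,u_0)\in L^2$ of \cite{FL2} is replaced by \eqref{Dini} for $\vr_0$ alone, and $u_0$ need not decay. For every $p$, the proof gives a time $T$ which depends on the data only through $\rho_*,\rho^*$, their $B^1_{\infty,1}$ norm and a profile obeyed by $\vr_0$. As the profile is preserved, the lifespan does not depend on $(s,p,r)$.
\end{rem}

The next theorem shows that the assumptions on $p$ and on the decay cannot be relaxed, even for smooth small data.

\begin{thm}\label{th:non}
\begin{itemize}
\item[(i)] Let $Z\in C_c^\infty$ be divergence-free, with $Z^1\not\equiv0$. For all small $\eps>0$, the smooth solution with data $(\vr_0,u_0)=\eps(Z^1,Z)$ satisfies $u(t)\notin L^1$ for all small $t>0$. These data have no solution in any space $E^s_{1,r}(T)$ with $T>0$ and $(s,1,r)$ satisfying \eqref{C}.
\item[(ii)] Let $\omega>0$ be nonincreasing on $[0,\infty[$, with $\int_1^\infty\omega(R)\,dR/R=\infty$. There is a smooth function $A$, with bounded derivatives of all orders and $0\leq A(x)\leq\min\{\omega(|x|),1/2\}$, with the following property. For every $\eps\in\,]0,1]$ and $T>0$, the data
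$$
\vr_0=\eps A(x)\cos x_2,\qquad u_0=\eps\cos(x_2)\,e_1
$$
have no distributional solution on $[0,T]$ such that $\rho$, $\rho^{-1}$, $\nabla\rho$ are bounded and $u\in C([0,T];\Li)$, whatever the pressure. In particular they have no solution in $E^s_{\infty,r}(T)$ under \eqref{C}.
\end{itemize}
\end{thm}

Thus, under \eqref{C}, \emph{all data in $B^s_{p,r}$ have a local solution in that space if and only if $1<p<\infty$}. For $p=\infty$, the bound $|\vr_0|\leq(\log(2+|x|))^{-\beta}$ guarantees existence if and only if $\beta>1$. Condition \eqref{C} is optimal as well.

\begin{thm}\label{th:infl}
Let $s>0$ and $1\leq p,r\leq\infty$ violate \eqref{C}. For every $\delta>0$ there are $\vr_0\in C_c^\infty$, with $\|\vr_0\|_{B^s_{p,r}}+\|\vr_0\|_\Li\leq\delta$, and $t\in\,]0,\delta[$ such that the smooth solution with data $(1+\vr_0,0)$ exists on $[0,t]$ and
$$
\|u(t)\|_{B^s_{p,\infty}}\geq1/\delta .
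$$
\end{thm}

In what follows, constants may depend on $d,\kappa,\rho_*,\rho^*$ and on the indices of the spaces. We write $\kappa_*,\kappa^*$ for the extrema of $\kappa$ on $[\rho_*,\rho^*]$, $\kappa_0=\kappa(1)$ and $\jx=(1+|x|^2)^{1/2}$.

\section{Tools from Fourier analysis}\label{s:tools}

We refer to \cite[Chap.~2]{BCD} for the basic facts. Let $\chi$ be smooth and radial, with $0\leq\chi\leq1$, supported in $B(0,4/3)$ and equal to $1$ on $B(0,3/4)$. Set $\Delta_{-1}=\chi(D)$, $\Dj=\chi(2^{-j-1}D)-\chi(2^{-j}D)$ for $j\geq0$, and $S_j=\sum_{k<j}\Delta_k$. Then
$$
\|f\|_{B^s_{p,r}}=\bigl\|(2^{js}\|\Dj f\|_{L^p})_j\bigr\|_{\ell^r},\qquad
\|f\|_{\wt L^q_T(B^s_{p,r})}=\bigl\|(2^{js}\|\Dj f\|_{L^q_T(L^p)})_j\bigr\|_{\ell^r},
$$
and $\wt C_T(B^s_{p,r})=\wt L^\infty_T(B^s_{p,r})\cap C([0,T];B^s_{p,r})$. Under \eqref{C} we have $E^s_{p,r}(T)\subset E^1_{\infty,1}(T)$. We abbreviate
$$
|f|_\sigma:=\|f\|_{B^\sigma_{\infty,1}} .
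$$

A \emph{weight of order} $\sigma$ is a positive sequence $w=(w_j)_{j\geq-1}$ with $2^{1/2}\leq w_{j+1}/w_j\leq2^\sigma$. Given $w$ and $p$, we put
$$
\|f\|_{w,\ell}=\sum_jw_j2^{j\ell}\|\Dj f\|_{L^p},\qquad\|f\|_w=\|f\|_{w,0}.
$$
Constants will depend on $w$ only through its order. For every $\eta>0$,
\begin{equation}\label{interp}
w_{-1}\|f\|_{L^p}\leq\|f\|_w,\qquad\|f\|_{w,1}^2\leq\|f\|_w\|f\|_{w,2},\qquad\|f\|_{w,-1}\leq\eta\|f\|_w+C_\eta w_{-1}\|f\|_{L^p}.
\end{equation}
The following estimates are classical for $w_j=2^{js}$. They are proved in the appendix. Note that (i) also applies to $\|\cdot\|_{w,\ell}$ for $\ell\geq0$.

\begin{lemma}\label{l:prod}
Let $w$ be a weight of order $\sigma$ and $1\leq p\leq\infty$.
\begin{itemize}
\item[(i)] $\|fg\|_w\leq C(\|f\|_\Li\|g\|_w+\|g\|_\Li\|f\|_w)$. If $\Phi$ is smooth and $\Phi(0)=0$, then $\|\Phi(f)\|_w\leq C(\Phi,\|f\|_\Li)\|f\|_w$. For an integer $n>\sigma$, $\|\phi f\|_w\leq C\|\phi\|_{W^{n,\infty}}\|f\|_w$. If $p=\infty$ and $0<\theta\leq1$, then $\|f(\theta\,\cdot)\|_w\leq C\|f\|_w$.
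\item[(ii)] $\sum_jw_j\|[y\cdot\nabla,\Dj]f\|_{L^p}\leq C(\|\nabla y\|_\Li\|f\|_w+\|\nabla f\|_\Li\|y\|_w)$.
\item[(iii)] If $\dv z=0$, then $\|z\cdot\nabla f\|_{w,-1}\leq C(\|\nabla f\|_\Li\|z\|_{w,-1}+\|z\|_\Li\|f\|_w)$.
\item[(iv)] One has $|fg|_0\leq C\|f\|_{C^{1/2}}|g|_0$, $\ |y\cdot\nabla f|_0\leq C(|y|_0+|\dv y|_0)|f|_1$, and
$$
\sum_j\|[y\cdot\nabla,\Dj]f\|_\Li\leq C(|y|_1+|\dv y|_1)|f|_0 .
$$
The last estimate also holds with $\Dj\cP$, $j\geq0$, in place of $\Dj$, where $\cP$ is the Leray projector.
\end{itemize}
\end{lemma}

We need $\cQ=\nabla\Delta^{-1}\dv$ and $\cP={\rm Id}-\cQ$ on bounded functions. For $L\geq1$ set
$$
N_L(f)=\sup_x\int\frac{|f(y)|\,dy}{(L+|x-y|)^d},\qquad N=N_1 .
$$
Among sets of given measure, the integral of $(L+|x-\cdot|)^{-d}$ is largest on a ball centred at $x$. Therefore
\begin{equation}\label{layer}
N_L(f)\leq C\int_0^{\|f\|_\Li}\log\bigl(1+L^{-d}|\{|f|>\tau\}|\bigr)\,d\tau .
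\end{equation}
On a bounded set of $\Li$ whose elements obey a common profile, $N(f)$ is thus bounded. Moreover $N(f)\to0$ as $\|f\|_\Li\to0$, and $N_L(f)\to0$ as $L\to\infty$, both uniformly on that set.

For $j\geq0$, the kernels of $\Dj\cQ$ are bounded in $L^1$. The kernel $\mathcal K$ of $\Delta_{-1}\cQ$ satisfies $|\mathcal K|\leq C\jx^{-d}$ and $|\nabla\mathcal K|\leq C\jx^{-d-1}$. So $\cQ f=\sum_j\Dj\cQ f$ makes sense whenever $f=f_1+\dv f_2$ with $f_1,f_2\in\Li$ and $N(f_1)<\infty$. It is a gradient, it has the same divergence as $f$, and
\begin{equation}\label{Qlow}
\|\chi(LD)\cQ f\|_\Li\leq C\bigl(N_L(f_1)+L^{-1}\|f_2\|_\Li\bigr).
\end{equation}
By dominated convergence, $\chi(LD)\cQ f\to0$ in $\mathcal S'$ as $L\to\infty$. These properties characterize $\cQ f$, because a divergence-free tempered gradient is a polynomial, which $\chi(LD)$ leaves unchanged. In particular $\cQ$ agrees with the usual projector on $L^q\cap\Li$, $1<q<\infty$. Finally,
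\begin{equation}\label{Q0}
|\cQ f|_0\leq C(|f|_0+N(f)),\qquad|\cP\dv f|_0\leq C|f|_1 .
\end{equation}

\section{Proof of Theorem \ref{th:wp}}\label{s:wp}

\subsection{Linear estimates}

We begin with a parabolic estimate which holds for all $p$. It is obtained by freezing the coefficients along the trajectories.

\begin{lemma}\label{l:block}
Let $u$ and $\kappa(t,x)\geq\kappa_*$ belong to $L^\infty_T(W^{1,\infty})$, with $\dv u=0$. Let $\theta=\Dj\phi$ solve $\dd_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=f$. For $1\leq p\leq\infty$,
$$
\|\theta\|_{L^\infty_t(L^p)}+4^j\|\theta\|_{L^1_t(L^p)}\leq C\|\theta(0)\|_{L^p}+C\int_0^t\Bigl(\|f\|_{L^p}+\bigl(1+\|\nabla u\|_\Li+2^j\|\nabla\kappa\|_\Li\bigr)\|\theta\|_{L^p}\Bigr)d\tau,
$$
where $C$ depends only on $d$, $\kappa_*$ and $\sup\kappa$.
\end{lemma}

\begin{proof}
For $j=-1$, treat $\kappa\Delta\theta$ as a source term in a transport equation. Let $j\geq0$ and fix $(t,x)$. Let $X(\tau)$ be the trajectory of $u$ with $X(t)=x$, and $\bar\kappa(\tau)=\kappa(\tau,X(\tau))$. The function $\bar\theta(\tau,y)=\theta(\tau,X(\tau)+y)$ satisfies
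$$
|\dd_\tau\bar\theta-\bar\kappa\Delta\bar\theta|(\tau,y)\leq\bigl(|f|+|y|\,\|\nabla\kappa\|_\Li|\Delta\theta|+|y|\,\|\nabla u\|_\Li|\nabla\theta|\bigr)(\tau,X(\tau)+y).
$$
Its spectrum lies in an annulus of size $2^j$. There $\exp(\int_\tau^t\bar\kappa\,\Delta)$ acts by convolution with a kernel bounded by $Ce^{-c4^j(t-\tau)}2^{jd}\langle2^jy\rangle^{-d-2}$, uniformly in $x$. Write Duhamel's formula for $\theta(t,x)=\bar\theta(t,0)$ and take the $L^p$ norm in $x$. As $x\mapsto X(\tau)$ preserves measure, Minkowski's and Bernstein's inequalities give
$$
\|\theta(t)\|_{L^p}\leq Ce^{-c4^jt}\|\theta(0)\|_{L^p}+C\int_0^te^{-c4^j(t-\tau)}\Bigl(\|f\|_{L^p}+\bigl(2^j\|\nabla\kappa\|_\Li+\|\nabla u\|_\Li\bigr)\|\theta\|_{L^p}\Bigr)d\tau .
$$
It remains to take the $L^\infty$ and $L^1$ norms in time.
\end{proof}

The decay of the density is controlled by Kato's inequality and by Levi's parametrix method.

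\begin{lemma}\label{l:kato}
Let $u$ be bounded and divergence-free. Let $\rho_1,\rho_2,\rho$ take values in $[\rho_*,\rho^*]$ and have bounded gradients on $]0,T[\times\R^d$.
\begin{itemize}
\item[(i)] Suppose that $\dd_t\rho_i+u\cdot\nabla\rho_i-\Delta a(\rho_i)=f_i\in L^1_T(\Li)$. If $W>0$ is smooth and integrable, with $|\nabla W|+|\Delta W|\leq\eps W$, then
$$
\int(\rho_1-\rho_2)_+(t)\,W\leq e^{\eps(\|u\|_\Li+\kappa^*)t}\Bigl(\int(\rho_1-\rho_2)_+(0)\,W+\int_0^t\!\!\int|f_1-f_2|\,W\Bigr).
$$
\item[(ii)] If $\rho$ solves $\eqref{eq:sys}_1$, then $\int(|\vr(t)|-\tau)_+\leq\int(|\vr_0|-\tau)_+$ for all $\tau>0$.
\item[(iii)] If moreover $\|u\|_\Li+\|\nabla\rho\|_\Li\leq B$, then $|\nabla\vr(t)|\leq Ct^{-1/2}e^{CB^2t}\,e^{2\kappa^*t\Delta}|\vr_0|$. In particular $N(\nabla\vr(t))\leq Ct^{-1/2}e^{CB^2t}N(\vr_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\phi=\rho_1-\rho_2$ and $\psi=a(\rho_1)-a(\rho_2)$. Test the equation for $\phi$ against $\beta_\eta'(\phi)W$, where $\beta_\eta$ is a convex approximation of the positive part, with $0\leq\beta_\eta''\leq2/\eta$ supported in $[0,\eta]$. Since $\nabla\psi=\kappa(\rho_1)\nabla\phi+(\kappa(\rho_1)-\kappa(\rho_2))\nabla\rho_2$, we have
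$$
-\beta_\eta''(\phi)\nabla\phi\cdot\nabla\psi\leq C\beta_\eta''(\phi)\,\phi^2|\nabla\rho_2|^2\leq C\eta .
$$
Letting $\eta\to0$ gives $\frac d{dt}\int\phi_+W\leq\int(\phi_+u\cdot\nabla W+\psi_+\Delta W+|f_1-f_2|W)$. Now use $\psi_+\leq\kappa^*\phi_+$ and Gronwall's lemma.

(ii) Compare $\rho$ with the constants $1\pm\tau$, take $W=e^{-\eps\jx}$ and let $\eps\to0$.

(iii) Fix $x$, put $\bar\kappa(\tau)=\kappa(\rho(\tau,x))$ and write
$$
\dd_\tau\vr-\bar\kappa\Delta\vr=\dv((\kappa-\bar\kappa)\nabla\vr)-u\cdot\nabla\vr .
$$
Here $|\kappa-\bar\kappa|(\tau,x-y)\leq CB|y|$. For $\kappa_*t\leq\vartheta\leq\kappa^*t$, the heat kernel $h_\vartheta$ satisfies $|\nabla h_\vartheta|+|y||\nabla^2h_\vartheta|\leq Ct^{-1/2}h_{2\kappa^*t}$. Differentiate Duhamel's formula at $x$ (first apply $e^{\eta\Delta}$, then let $\eta\to0$). We obtain, almost everywhere,
$$
|\nabla\vr(t)|\leq Ct^{-1/2}e^{2\kappa^*t\Delta}|\vr_0|+CB\int_0^t(t-\tau)^{-1/2}e^{2\kappa^*(t-\tau)\Delta}|\nabla\vr(\tau)|\,d\tau .
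$$
Iterate this inequality, using the semigroup property. The remainder tends to $0$ because $\nabla\vr$ is bounded, and the resulting series is at most $Ct^{-1/2}e^{CB^2t}e^{2\kappa^*t\Delta}|\vr_0|$. The bound for $N$ follows since $N$ is a translation-invariant norm.
\end{proof}

We come to the key estimate for the pressure. From now on, $C_K$ denotes a constant which depends also on $K$ and $\Theta$.

\begin{prop}\label{p:press}
Assume that $\rho_*\leq\rho\leq\rho^*$, that $|\vr|_1\leq K$ and that $\vr$ obeys $\Theta$. Let $g\in B^0_{\infty,1}$ be a gradient, and $G=g+\cQ(\mu g)$. Then
\begin{equation}\label{press0}
|g|_0\leq C_K|G|_0 .
\end{equation}
If $1<p\leq\infty$ and $\|g\|_w+\|\vr\|_w<\infty$, then
\begin{equation}\label{pressw}
\|g\|_w\leq C_K\bigl(\|G\|_w+\|\vr\|_w|G|_0\bigr).
\end{equation}
\end{prop}

\begin{proof}
\emph{Low frequencies.} Split $\mu=\mu'+\mu''$, with $\mu'=\max\{-\eps,\min\{\mu,\eps\}\}$. We have $\|\mu'\|_{C^{1/2}}\leq C_K\eps^{1/2}$. By \eqref{layer}, $N(\mu')\to0$ as $\eps\to0$, at a rate depending only on $\Theta$. By \eqref{Q0} and Lemma \ref{l:prod}(iv), we can fix $\eps=\eps(K,\Theta)$ so that $\mathcal T:f\mapsto\cQ(\mu'f)$ has norm at most $1/2$ both on $B^0_{\infty,1}$ and on $L^2$. The function $\mu''$ is Lipschitz and vanishes outside a set of measure at most $C_K$. Hence $\cQ(\mu''g)\in L^2\cap B^0_{\infty,1}$, and
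$$
g=g'+g'',\qquad g'=({\rm Id}+\mathcal T)^{-1}G,\qquad g''=-({\rm Id}+\mathcal T)^{-1}\cQ(\mu''g).
$$
Here $|g'|_0\leq2|G|_0$. The Neumann series for $g''$ converges in both spaces, so $g''\in L^2$ and $g''=\cQ g''$. Moreover $g''+\cQ(\mu g'')=-\cQ(\mu''g')$. Taking the scalar product with $g''$ gives
$$
\int\lambda|g''|^2=-\int\mu''g'\cdot g'',\qquad\mbox{whence}\qquad\|g''\|_{L^2}\leq C_K|G|_0 .
$$
By Bernstein's inequality,
\begin{equation}\label{plow}
\|\Dj g\|_\Li\leq C_K2^{jd/2}|G|_0\qquad\mbox{for all }j\geq-1 .
\end{equation}

\emph{High frequencies.} The field $z=\lambda g-G=\cP(\mu g)$ is divergence-free, and $g=\rho(G+z)$. So $\dv g=\dv(\rho G)+z\cdot\nabla\vr$. As $g$ is a gradient, we get for $j\geq0$
\begin{equation}\label{phigh}
\|\Dj g\|_{L^p}\leq C\|\Dj(\rho G)\|_{L^p}+C2^{-j}\|\Dj(z\cdot\nabla\vr)\|_{L^p}.
\end{equation}
Use \eqref{plow} for $j<J$, and \eqref{phigh} with $p=\infty$ for $j\geq J$. This gives $|g|_0\leq C_K2^{Jd/2}|G|_0+C_K2^{-J}|g|_0$, and \eqref{press0} follows for $J$ large.

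Now $\|g\|_\Li+\|z\|_\Li\leq C_K|G|_0$. Let $\cR$ be the bracket in \eqref{pressw}. By \eqref{phigh} and Lemma \ref{l:prod}(i), (iii),
$$
\|g\|_w\leq C_K\bigl(\cR+w_{-1}\|g\|_{L^p}+\|z\|_{w,-1}\bigr),\qquad\|z\|_w\leq C_K(\|g\|_w+\cR).
$$
The last inequality of \eqref{interp} then yields $\|g\|_w\leq C_K(\cR+w_{-1}\|g\|_{L^p})$. Finally $w_{-1}\|g\|_{L^p}\leq C_K\cR$. For $p=\infty$ this follows from \eqref{press0}. For $p<\infty$ it follows from $\|g\|_{L^p}\leq\|G\|_{L^p}+C\|\vr\|_{L^p}\|g\|_\Li$.
\end{proof}

\begin{coroll}\label{c:mom}
Let $\rho$ be as above and let $u\in B^0_{\infty,1}$ be divergence-free. Then $V:=\rho u-\cQ(\vr u)$ satisfies $|u|_0\leq C_K|V|_0$.
\end{coroll}

\begin{proof}
Put $g=\cQ(\vr u)$. Then $\dv V=0$ and $u=\lambda(V+g)$, so $\lambda g+\mu V=u-V$ is divergence-free. By the characterization of $\cQ$, we have $g+\cQ(\mu g)=-\cQ(\mu V)$. Hence $|g|_0\leq C_K|V|_0$ by \eqref{press0} and \eqref{Q0}.
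\end{proof}

\subsection{A priori bounds}

By Lemma \ref{l:prod}(i), the norms $\|\cdot\|_{w,\ell}$, $\ell\geq0$, of $a$ and $\vr$ are comparable, and they dominate those of $b$, $\mu$ and $\kappa-\kappa_0$. We use this without further comment.

\begin{prop}\label{p:apriori}
Given $M_1$ and $\Theta$, there is $T\in\,]0,1]$ with the following property. Let $(\rho,u,\nabla\pi)\in E^\sigma_{2,1}(T_1)$ solve \eqref{eq:sys}, with $\sigma\geq d+6$ and $T_1\leq T$. Assume that $|\vr_0|_1+|u_0|_1\leq M_1$ and that $\vr_0$ obeys $\Theta$. Then
\begin{equation}\label{base}
\sup_{[0,T_1]}(|\vr|_1+|u|_1)+\int_0^{T_1}\bigl(|\vr|_3+\|\nabla\pi\|_\Li^{4/3}\bigr)\leq C(M_1,\Theta).
\end{equation}
Moreover, for $1<p\leq\infty$ and every weight $w$ for which the left-hand side is finite,
\begin{equation}\label{tame}
\sup_{[0,T_1]}(\|\vr\|_w+\|u\|_w)+\int_0^{T_1}\bigl(\|\vr\|_{w,2}+\|\nabla\pi\|_w\bigr)\leq C(M_1,\Theta)\bigl(\|\vr_0\|_w+\|u_0\|_w+w_{-1}\bigr).
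\end{equation}
The time $T$ does not depend on $\sigma$, $p$ or $w$.
\end{prop}

\begin{proof}
By Lemma \ref{l:kato}(ii), $\vr(t)$ obeys $\Theta$ at all times. Set
$$
g=\nabla\pi,\qquad U=|u|_1,\qquad\Gamma=1+U+|a|_{5/2}+N(\nabla a).
$$

\emph{The density.} We have $\dd_ta+u\cdot\nabla a-\kappa\Delta a=0$. Apply Lemma \ref{l:block} to $\Dj a$, with $f=[u\cdot\nabla,\Dj]a-[\kappa,\Dj]\Delta a$. By Lemma \ref{l:prod}(ii),
$$
\sum_jw_j\|f\|_{L^p}\leq C\bigl((U+|a|_2)\|a\|_w+|a|_1\|u\|_w+|a|_1\|a\|_{w,1}\bigr).
$$
Absorbing $|a|_1\|a\|_{w,1}$ by \eqref{interp} and Young's inequality, we get
\begin{equation}\label{dens}
\|a(t)\|_w+\int_0^t\|a\|_{w,2}\leq C_0\|a_0\|_w+C_0\int_0^t\Bigl((1+U+|a|_1^2+|a|_2)\|a\|_w+|a|_1\|u\|_w\Bigr),
\end{equation}
where $C_0$ does not depend on the size of the solution.

\emph{The velocity and the pressure.} Suppose that $|a|_1\leq K$, and put
$$
\cR_w=(1+U)\bigl(\|a\|_{w,2}+\Gamma(\|a\|_w+w_{-1})\bigr)+\Gamma\|u\|_w .
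$$
We have $\|H\|_\Li\leq C_K(1+U)\Gamma$, $\|\nabla v\|_\Li\leq C\Gamma$ and $\|v\|_w\leq\|u\|_w+C\|a\|_{w,2}$. Also $\dv(v\cdot\nabla u)=\dd_iu\cdot\nabla v^i$, and $\dd_iu$ is divergence-free. So Lemma \ref{l:prod}(i)--(iii) gives
\begin{equation}\label{sources}
\|\lambda H\|_w+\sum_jw_j\|[v\cdot\nabla,\Dj]u\|_{L^p}+\|\dv(v\cdot\nabla u)\|_{w,-1}\leq C_K\cR_w .
\end{equation}
Let $F=\lambda H-v\cdot\nabla u$. Applying $\cQ$ to $\dd_tu+\lambda g=F$, we find $g+\cQ(\mu g)=G:=\cQ F$.

We claim that $\|G\|_w\leq C_K\cR_w$. The blocks $j\geq0$ are controlled by \eqref{sources}. For $j=-1$ and $p<\infty$, use $w_{-1}\|F\|_{L^p}\leq\|\lambda H\|_w+CU\|v\|_w$. For $j=-1$ and $p=\infty$, write
$$
F=\dv(v\otimes\nabla a-u\otimes u)+\mu H-\nabla b\cdot\nabla u .
$$
Then \eqref{Qlow} gives $\|\Delta_{-1}G\|_\Li\leq C_K(1+U)\Gamma$, and the claim is proved.

With $p=\infty$ and $w_j=2^{j/2}$, the claim and \eqref{press0} yield
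\begin{equation}\label{gsup}
|G|_0+\|g\|_\Li\leq C_K(1+U)\Gamma .
\end{equation}
For general $p$ and $w$, \eqref{pressw} now gives $\|g\|_w+\|\lambda g\|_w\leq C_K\cR_w$. The $L^p$ estimate for the transport equation satisfied by $\Dj u$, in which $\|\dv v\|_\Li\leq C\Gamma$, leads to
\begin{equation}\label{vel}
\|u(t)\|_w+\int_0^t\|g\|_w\leq\|u_0\|_w+C_K\int_0^t\cR_w .
\end{equation}

\emph{Closing the estimates.} Take first $p=\infty$ and $w_j=2^j$, so that $\cR_w\leq C_K(1+U)(|a|_3+\Gamma)$. Fix $K=K(M_1)$ with $K\geq4C_0|a_0|_1+1$. Then set $\bar U=2(1+M_1)e^{C_K'(K+1)}$, where $C'_K$ is the constant obtained by inserting this bound for $\cR_w$ in \eqref{vel}. Suppose that on $[0,t]$, with $t\leq T$,
$$
|a|_1\leq K,\qquad\int_0^t|a|_3\leq K,\qquad U\leq\bar U .
$$
By interpolation, $\int_0^t|a|_2\leq Kt^{1/2}$ and $\int_0^t|a|_{5/2}\leq Kt^{1/4}$. Lemma \ref{l:kato}(iii) bounds $N(\nabla a)$. If $T$ is small in terms of $K,\bar U,\Theta$, it follows that $\int_0^t\Gamma\leq1$ and that the right-hand side of \eqref{dens} is at most $K/2$. Then \eqref{vel} and Gronwall's lemma give $1+U\leq\bar U/2$. By continuity, the three bounds hold on $[0,T_1]$.

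Since $|a|_{5/2}\leq K^{1/4}|a|_3^{3/4}$, the function $\Gamma$ is bounded in $L^{4/3}(0,T_1)$. With \eqref{gsup}, this proves \eqref{base}. For \eqref{tame}, add a large multiple of \eqref{dens} to \eqref{vel} and apply Gronwall's lemma.
\end{proof}

\subsection{Stability and uniqueness}

For differences of solutions we eliminate the pressure by working with the solenoidal part of the momentum. (For the related unknown ${\rm curl}(\rho u)$, see \cite{S} and the references there.)

Let $(\rho,u,\nabla\pi)\in E^1_{\infty,1}(T)$ be a solution such that $\vr_0$ obeys a profile, and let $V=\rho u-\cQ(\vr u)$. Then
\begin{equation}\label{Veq}
V(t)=V(0)-\int_0^t\cP\dv(\rho v\otimes v)\,d\tau .
\end{equation}
Indeed, the difference of the two sides is bounded and divergence-free. By \eqref{eq:cons}, it equals the gradient $-[\cQ(\vr u)]_0^t-\int_0^t(\nabla\pi+\cQ\dv(\rho v\otimes v))$. It is therefore a function $c(t)$ of time alone, with $c(0)=0$. Applying $\chi(LD)$ and using \eqref{far} shows that $c'=0$.

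\begin{prop}\label{p:stab}
Consider two solutions with norms at most $K$ in $E^1_{\infty,1}(T)$, whose initial densities are such that $\vr_1(0)$ and $\vr_2(0)$ obey $\Theta$. Write $\delta f=f_1-f_2$. Then
$$
\sup_{[0,T]}(|\delta\vr|_0+|\delta u|_0)+\int_0^T|\delta\vr|_2\leq C(K,\Theta,T)\bigl(|\delta\vr_0|_0+|\delta u_0|_0+N(\delta\vr_0)\bigr).
$$
\end{prop}

\begin{proof}
Put $m_i=\rho_iu_i$ and
$$
Y=|\delta a|_0+|\delta V|_0+N(\delta\vr),\qquad\Gamma=1+\sum_{i=1,2}\bigl(|a_i|_3+N(\nabla a_i)\bigr).
$$
By Lemma \ref{l:kato}(iii), $\int_0^T\Gamma\leq C$. As $|a_i|_2^2\leq C\Gamma$, interpolation gives
\begin{equation}\label{young}
(1+|a_i|_2)|\delta a|_1\leq\eta|\delta a|_2+C_\eta\Gamma Y\qquad\mbox{for all }\eta>0 .
\end{equation}
For a smooth function $\Phi$ of $a$ we have $\delta\Phi=\delta a\int_0^1\Phi'(a_2+\theta\delta a)\,d\theta$. Hence $|\delta\Phi|_\ell\leq C|\delta a|_\ell$ for $\ell=0,1$, and $|\delta\Phi|_2\leq C(|\delta a|_2+\Gamma Y)$. Next,
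$$
\delta V=\bigl(\rho_1\delta u-\cQ(\vr_1\delta u)\bigr)+\cP(\delta\vr\,u_2),
$$
so Corollary \ref{c:mom} and \eqref{Q0} give $|\delta u|_0+|\delta m|_0\leq CY$. It thus suffices to estimate $Y$ and $\int|\delta a|_2$.

\emph{The density.} We have
$$
\dd_t\delta a+u_1\cdot\nabla\delta a-\kappa_1\Delta\delta a=-\delta u\cdot\nabla a_2+\delta\kappa\,\Delta a_2 .
$$
By Lemma \ref{l:prod}(iv), the right-hand side has $|\cdot|_0$ norm at most $C\Gamma Y$, and the commutators with $\Dj$ sum to at most $C(|\delta a|_0+|a_1|_2|\delta a|_1)$. Lemma \ref{l:block} and \eqref{young} yield
\begin{equation}\label{st1}
|\delta a(t)|_0+\int_0^t|\delta a|_2\leq CY(0)+C\int_0^t\Gamma Y .
\end{equation}
Now use Lemma \ref{l:kato}(i) with the drift $u_1$, the sources $0$ and $\delta u\cdot\nabla\rho_2$, and $W(y)=\langle x-y\rangle^{-d}e^{-\eta\langle y\rangle}$. Letting $\eta\to0$ and taking the supremum in $x$, we get
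\begin{equation}\label{st2}
N(\delta\vr(t))\leq CY(0)+C\int_0^t\Gamma Y .
\end{equation}

\emph{The momentum.} Since $\dd_tm+v\cdot\nabla m+m\Delta b+\nabla\pi=H$, we have
$$
\dd_t\delta m+v_1\cdot\nabla\delta m+\nabla\delta\pi=f:=\delta H-\delta v\cdot\nabla m_2-\delta m\,\Delta b_1-m_2\Delta\delta b,
$$
where
$$
\delta H=\delta u\cdot\nabla\nabla a_2+u_1\cdot\nabla\nabla\delta a+\dv(\nabla\delta b\otimes\nabla a_2+\nabla b_1\otimes\nabla\delta a).
$$
Estimate the tensor under the divergence in $|\cdot|_1$, by Lemma \ref{l:prod}(i) and \eqref{young}. Estimate the other terms by Lemma \ref{l:prod}(iv), using $\dv\delta v=\Delta\delta b$. This gives $|f|_0\leq C(|\delta a|_2+\Gamma Y)$. For $j\geq0$ we have $\Dj\delta V=\Dj\cP\delta m$, and so
$$
(\dd_t+v_1\cdot\nabla)\Dj\delta V=\Dj\cP f+[v_1\cdot\nabla,\Dj\cP]\delta m .
$$
These commutators sum to at most $C(|v_1|_1+|\Delta b_1|_1)|\delta m|_0\leq C\Gamma Y$. For $j=-1$, \eqref{Veq} gives
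$$
\|\dd_t\Delta_{-1}\delta V\|_\Li\leq C\|\delta(\rho v\otimes v)\|_\Li\leq C(|\delta u|_0+|\delta a|_1).
$$
Altogether $|\delta V(t)|_0\leq Y(0)+C\int_0^t(|\delta a|_2+\Gamma Y)$. We conclude by \eqref{st1}, \eqref{st2} and Gronwall's lemma.
\end{proof}

This proves the uniqueness in Theorem \ref{th:wp}, because for $p<\infty$ the functions $\vr_0$ in \eqref{data} obey the profile $CM^p\tau^{1-p}$.

\subsection{Existence and continuous dependence}

We use the following case of \cite[Theorem 2.1]{FL1}. \emph{If $\sigma>1+d/2$ and \eqref{data} holds with $(s,p,r)=(\sigma,2,1)$, then \eqref{eq:sys} has a unique solution in $E^\sigma_{2,1}(T')$, for some $T'>0$ depending on the data only through $\rho_*,\rho^*$ and $M$.}

\subsubsection{Step 1 -- Smooth approximate solutions}

Let $\chi_n=\chi(\cdot/n)$, let $(\eta_n)$ be a sequence of nonnegative, compactly supported mollifiers, and put $\vr_0^n=\chi_n\,(\eta_n*\vr_0)$. Then $\rho_*\leq1+\vr_0^n\leq\rho^*$, and $\vr_0^n$ obeys $\Theta$ by Jensen's inequality.

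Let $y=\eta_n*u_0$. If $p<\infty$, set $u_0^n=\cP(\chi_ny)$. Then $u_0^n\to u_0$ in $B^{1+d/p}_{p,1}$, hence in $B^1_{\infty,1}$. If $p=\infty$, we truncate a stream matrix of $y$. With $\bar y(x)=\int_0^1\theta^{d-2}y(\theta x)\,d\theta$ one has $y^i=\dd_j(\bar y^ix^j-\bar y^jx^i)$, and we set
$$
(u_0^n)^i=\dd_j\bigl(\chi_n(\bar y^ix^j-\bar y^jx^i)\bigr)=\chi_ny^i+(x\cdot\nabla\chi_n)\,\bar y^i-(\bar y\cdot\nabla\chi_n)\,x^i .
$$
The functions $x^i\dd_j\chi_n$ are bounded in every $W^{k,\infty}$, uniformly in $n$.

In both cases $u_0^n$ is divergence-free, and $(\vr_0^n,u_0^n)$ belongs to $H^k\cap W^{k,p}$ for all $k$ and converges locally uniformly to $(\vr_0,u_0)$. By Lemma \ref{l:prod}(i), for large $n$ and all weights $w$,
$$
\|(\vr_0^n,u_0^n)\|_w\leq C\|(\vr_0,u_0)\|_w,\qquad|\vr_0^n|_1+|u_0^n|_1\leq M_1:=C(1+|\vr_0|_1+|u_0|_1).
$$

Fix an integer $\sigma\geq s+d+6$, and let $T$ be given by Proposition \ref{p:apriori}. The theorem quoted above provides solutions $(\rho^n,u^n,\nabla\pi^n)$. Estimate \eqref{tame}, with $p=2$ and $w_j=2^{j\sigma}$, shows that they extend to elements of $E^\sigma_{2,1}(T)$.

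These solutions satisfy $\vr^n,u^n\in L^\infty_T(B^{s+2}_{p,1})$ and $\nabla\pi^n\in L^1_T(B^{s+2}_{p,1})$. For $p\geq2$ this follows by embedding. For $p<2$ we write, dropping the index $n$,
\begin{equation}\label{quad}
\dd_t\vr-\kappa_0\Delta\vr=\Delta(a-\kappa_0\vr)-\dv(\vr u),\qquad\dd_tu=\cP(F-\mu\nabla\pi),\qquad\nabla\pi=\cQ(F-\mu\nabla\pi).
\end{equation}
All the source terms are at least quadratic, so they belong to $L^1_T(W^{\sigma-2,p})$, which suffices.

We may therefore apply \eqref{tame} with $w_j=2^{js-|j-k|/2}$, for any $k\geq-1$. These are weights of order $s+1$, because $s\geq1$. We obtain, uniformly in $n$ and $k$,
\begin{equation}\label{env}
\begin{aligned}
&2^{ks}\Bigl(\|\Delta_k(\vr^n,u^n)\|_{L^\infty_T(L^p)}+4^k\|\Delta_k\vr^n\|_{L^1_T(L^p)}+\|\Delta_k\nabla\pi^n\|_{L^1_T(L^p)}\Bigr)\leq C(M_1,\Theta)\,c_k,\\
&c_k:=2^{-k/2}+\sum_j2^{-|j-k|/2}\,2^{js}\|\Dj(\vr_0,u_0)\|_{L^p}.
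\end{aligned}
\end{equation}
By Young's inequality, $\|(c_k)\|_{\ell^r}\leq C(1+\|(\vr_0,u_0)\|_{B^s_{p,r}})$.

\subsubsection{Step 2 -- Passage to the limit}

By \eqref{base}, $(\vr^n,u^n)$ is bounded in $L^\infty_T(W^{1,\infty})$, $\nabla^2\vr^n$ is bounded in $L^2_T(\Li)$, and $\dd_t\vr^n$, $\dd_tu^n$, $\nabla\pi^n$ are bounded in $L^{4/3}_T(\Li)$. Along a subsequence, $(\vr^n,u^n)$ converges locally uniformly, $\nabla\vr^n$ converges in $L^2_{\rm loc}$, and $\nabla\pi^n$ converges weakly-$*$ in $L^{4/3}_T(\Li)$. We can pass to the limit in $\eqref{eq:sys}_1$ and \eqref{eq:cons}.

By lower semicontinuity, the limit $(\rho,u,\nabla\pi)$ satisfies \eqref{env}. This gives the required bounds in Chemin--Lerner spaces. By the equations, each block $\Delta_k(\vr,u)$ is continuous in time with values in $L^p$. Together with \eqref{env}, this gives continuity in $B^s_{p,r}$, in the weak-$*$ sense if $r=\infty$.

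Finally, $\int_0^t\nabla\pi^n=-[\cQ(\vr^nu^n)]_0^t-\int_0^t\cQ\dv(\rho^nv^n\otimes v^n)$. By \eqref{Qlow} and \eqref{layer},
$$
\Bigl\|\chi(LD)\int_0^t\nabla\pi^n\Bigr\|_\Li\leq C\Bigl(\sup_{[0,T]}N_L(\vr^n)+L^{-1}\Bigr)\longrightarrow0\qquad\mbox{as }L\to\infty,
$$
uniformly in $n$ and $t$. So the limit satisfies \eqref{far}, and it belongs to $E^s_{p,r}(T)$.

\subsubsection{Step 3 -- Continuous dependence}

Let $r<\infty$. Consider a sequence of data as in Theorem \ref{th:wp} which converges in $B^s_{p,r}$, and write $\delta f=f^n-f$ for the differences with the limit solution. The corresponding sequences $(c_k)$ converge in $\ell^r$. By \eqref{env}, the high frequencies of the solutions are uniformly small in $\wt L^\infty_T(B^s_{p,r})$. It remains to show that $\Delta_k(\delta\vr,\delta u)\to0$ in $L^\infty_T(L^p)$ for each $k$.

By \eqref{layer}, $N(\delta\vr_0)\to0$. So Proposition \ref{p:stab} gives $(\delta\vr,\delta u)\to0$ in $L^\infty_T(\Li)$ and $\delta v\to0$ in $L^2_T(\Li)$. This settles the case $p=\infty$.

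If $p<\infty$, then $\vr^n,u^n,v^n$ are bounded in $L^\infty_T(L^p\cap\Li)$. By H\"older's inequality, $\delta(a-\kappa_0\vr)$ and $\delta(\vr u)$ tend to $0$ in $L^\infty_T(L^p)$, and $\delta(\rho v\otimes v)$ tends to $0$ in $L^1_T(L^p)$. We conclude by the first equation in \eqref{quad}, and by \eqref{Veq} together with $u=V-\cP(\vr u)$. Theorem \ref{th:wp} is proved. \qed

\section{Proof of Theorems \ref{th:non} and \ref{th:infl}}\label{s:ill}

All the proofs in this section start from the following consequence of \eqref{eq:cons}, in which the pressure does not appear. For every divergence-free $Z\in C_c^\infty$,
\begin{equation}\label{weak}
\int\bigl(\rho u(t)-\rho_0u_0\bigr)\cdot Z=\int_0^t\!\!\int\rho v\otimes v:\nabla Z .
\end{equation}

\subsection{Non-existence for $p=1$}

Consider the solution given by Theorem \ref{th:wp} with $p=2$ and $s$ large, and put $J(t)=\int\vr u^1$. Since $\dd_tu=F-\lambda\nabla\pi$, the energy estimate for the pressure gives $\|\dd_tu\|_{L^2}\leq C\|F\|_{L^2}$. Hence
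$$
J'\leq\int(\Delta a-u\cdot\nabla\vr)\,u^1+C\|\vr\|_{L^2}\|F\|_{L^2}.
$$
The right-hand side is continuous in time. At $t=0$ it equals $-\kappa_0\eps^2\|\nabla Z^1\|_{L^2}^2+O(\eps^3)$. So, if $\eps$ is small, $J(t)<J(0)$ for all small $t>0$.

Suppose that $u(t)\in L^1$ at such a time. Integrable divergence-free fields have zero mean, so $\int u(t)=\int u_0=0$. Use \eqref{weak} with the test field $Z_1(\cdot/L)$, where $Z_1\in C_c^\infty$ is divergence-free and equal to $e_1$ near the origin. The right-hand side is $O(1/L)$, because $v\in L^\infty_T(L^2)$. Letting $L\to\infty$ gives $J(t)=J(0)$, a contradiction.

By Proposition \ref{p:stab}, a solution in $E^s_{1,r}(T)$ would coincide with the smooth one for small times. Theorem \ref{th:non}(i) follows. \qed

\subsection{Non-existence for $p=\infty$}

\emph{The data.} For $k\geq1$ let $\omega_k=\min\{\omega(2^{k+1}),1/2\}$ and $c_k=\omega_k/(1+\omega_1+\dots+\omega_k)$. Then $\sum\omega_k=\infty$. Hence $c_k\to0$ and, by the Abel--Dini theorem, $\sum c_k=\infty$. Take a smooth $\zeta\not\equiv0$, with $0\leq\zeta\leq1$, supported in $\{1<|x|<2,\ x_1^2>\frac34|x|^2\}$, and set
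$$
A(x)=\sum_{k\geq1}c_k\,\zeta(2^{-k}x).
$$
This function has the stated properties, tends to $0$ at infinity, and satisfies $|\nabla^kA|\leq C_k\jx^{-k}$.

Assume that a solution as in Theorem \ref{th:non}(ii) exists. Below, constants may depend on it and on $\eps$, but not on $t$ or on the large parameter $L$. Put
$$
e(t)=t+\sup_{\tau\leq t}\|u(\tau)-u_0\|_\Li,\qquad W_L=\jx^{-d}e^{-\jx/L},\qquad S_L=\int AW_L .
$$
Then $e(t)\to0$ as $t\to0$, $S_L\to\infty$ as $L\to\infty$, and $S_L\leq C+C\sum_{2^{k+1}\leq L}c_k$.

Apply Lemma \ref{l:kato}(i) to $\rho$ and to the time-independent function $\rho_0$, with $W=W_L$. Since $|u\cdot\nabla\rho_0-\Delta a(\rho_0)|\leq C(A+\jx^{-1})$, we get for large $L$
\begin{equation}\label{L1}
\int|\vr(t)-\vr_0|\,W_L\leq CtS_L .
\end{equation}
By Lemma \ref{l:kato}(ii), the Lipschitz function $\vr(t)$ tends to $0$ at infinity for each $t$. So does $\int_0^t|\nabla\vr|$, by Lemma \ref{l:kato}(iii). Hence, for fixed $t$,
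\begin{equation}\label{small}
\int AW_L\Bigl(|\vr_0|+|\vr(t)|+\int_0^t(|\vr|+|\nabla\vr|)\Bigr)=o(S_L)\qquad\mbox{as }L\to\infty .
\end{equation}

\emph{The test fields.} Let $\eta\in C_c^\infty(B(0,1))$ be radial with integral $1$, let $\eta_L=L^{-d}\eta(\cdot/L)$, and let $E$ be the fundamental solution of $\Delta$. By Newton's theorem, $E*(\eta-\eta_L)$ is supported in $B(0,L)$. The field
$$
\Psi=(\eta-\eta_L)\,e_1-\nabla\dd_1E*(\eta-\eta_L)
$$
is therefore smooth, divergence-free and supported in $B(0,L)$. It satisfies $|\nabla^k\Psi|\leq C_k\jx^{-d-k}$, so $|\Psi|+|\nabla\Psi|+|\nabla^2\Psi|\leq CW_L$. For $1\leq|x|\leq L$,
$$
\Psi^1=|\mathbb S^{d-1}|^{-1}\bigl(d\,x_1^2/|x|^2-1\bigr)|x|^{-d}+O(L^{-d}).
$$
On the support of $A$ we have $d\,x_1^2/|x|^2-1\geq1/2$. Also $a(\rho_0)/\vr_0\in[\kappa_*,\kappa^*]$. Thus $\Phi:=u_0\cdot\Psi=\eps\cos(x_2)\Psi^1$ satisfies, for some $c>0$,
\begin{equation}\label{main}
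\int a(\rho_0)\,\Phi\geq cS_L-C .
\end{equation}
Since $\dv u=0$, we have $\int u\cdot\Psi=\int u^1(\eta-\eta_L)=O(1)$. Since $\|\nabla\Psi\|_{L^1}\leq C$, \eqref{weak} gives
\begin{equation}\label{Ibound}
I:=\int\bigl(\vr u(t)-\vr_0u_0\bigr)\cdot\Psi=O(1).
\end{equation}

\emph{The contradiction.} Write $I=I_1+I_2+I_3$, with
$$
I_1=\int(\vr(t)-\vr_0)\Phi,\qquad I_2=\int(\vr(t)-\vr_0)(u(t)-u_0)\cdot\Psi,\qquad I_3=\int\vr_0\Psi\cdot(u(t)-u_0).
$$
By \eqref{L1}, $|I_2|\leq Cte(t)S_L$.

The density equation gives $I_1=\int_0^t\!\int(a(\rho)\Delta\Phi+\vr u\cdot\nabla\Phi)$. By \eqref{L1}, replacing $(\rho,u)$ with $(\rho_0,u_0)$ in this integral costs at most $Cte(t)S_L$. Moreover $\Delta\Phi=-\Phi+O(\jx^{-d-1})$ and $u_0\cdot\nabla\Phi=O(\jx^{-d-1})$. So \eqref{main} yields
$$
I_1\leq-ctS_L+Cte(t)S_L+C .
$$

For $I_3$, put $B=\eps A\Psi$ and $Z=\dd_2(B\sin x_2)-e_2\dv(B\sin x_2)$. The field $Z$ is divergence-free and compactly supported. Since $|\nabla B|+|\nabla^2B|\leq C\jx^{-d-1}$, we have
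$$
\vr_0\Psi=Z+\nabla\bigl((B\cdot e_2)\sin x_2\bigr)+O(\jx^{-d-1}),\qquad|Z|+|\nabla Z|\leq C(AW_L+\jx^{-d-1}).
$$
The gradient does not contribute to $I_3$. Hence, by \eqref{weak},
$$
I_3=\int_0^t\!\!\int\rho v\otimes v:\nabla Z-\int\bigl(\vr u(t)-\vr_0u_0\bigr)\cdot Z+O(1).
$$
On $[0,t]$ we have $\rho v\otimes v=u_0\otimes u_0+O(e(t)+|\vr|+|\nabla\vr|)$. Also $\int u_0\otimes u_0:\nabla Z=0$, because $u_0\cdot\nabla u_0=0$. With \eqref{small}, this gives $|I_3|\leq Cte(t)S_L+o(S_L)$.

Divide by $S_L$ and let $L\to\infty$. In view of \eqref{Ibound}, we obtain $0\leq-ct+Cte(t)$, which is false for small $t>0$. This proves Theorem \ref{th:non}(ii). \qed

\subsection{Norm inflation}

System \eqref{eq:sys} is invariant under the scaling
$$
\rho^\nu(t,x)=\rho(\nu^2t,\nu x),\qquad u^\nu(t,x)=\nu\,u(\nu^2t,\nu x).
$$
Fix an integer $k>s/2$. Let $\nu\geq1$, and let $Z=\Delta^kZ_0$ with $Z_0\in C_c^\infty$ divergence-free. Then
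$$
\|\Dj(Z(\nu\,\cdot))\|_{L^{p'}}\leq C\nu^{-d/p'}\min\{1,(2^j/\nu)^{2k}\}\,\|Z_0\|_{W^{2k,p'}} .
$$
By duality for the first inequality below, and by Bernstein's inequality for the second,
\begin{equation}\label{dual}
\|u^\nu(t/\nu^2)\|_{B^s_{p,\infty}}\geq c\,\nu^{1+s-d/p}\,\frac{|\int u(t)\cdot Z|}{\|Z_0\|_{W^{2k,p'}}},\qquad\|f(\nu\,\cdot)\|_{B^s_{p,1}}\leq C\nu^{s-d/p}\|f\|_{W^{2k,p}} .
\end{equation}
When $u_0=0$, Corollary \ref{c:mom}, \eqref{Veq} and \eqref{Q0} give
\begin{equation}\label{uquad}
|u(t)|_0\leq C_K\int_0^t|\rho v\otimes v|_1\,d\tau .
\end{equation}

\begin{lemma}\label{l:exp}
Let $(\rho,u)$ be a smooth solution on $[0,t_0]$, with $t_0\leq1$ and $u_0=0$. Let $Z\in C_c^\infty$ be divergence-free. Assume that, for some $\gamma\leq1$,
$$
|\vr_0|\leq K\gamma\ \mbox{ on }{\rm supp}\,Z,\qquad\|\nabla\vr\|_\Li+\|\nabla^2\vr\|_\Li\leq K\gamma,\qquad\|u\|_\Li\leq K\gamma^2 .
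$$
Then, with $a^\flat=e^{\kappa_0t\Delta}a(\rho_0)$,
$$
\Bigl|\int u(t_0)\cdot Z-\int_0^{t_0}\!\!\int\nabla a^\flat\otimes\nabla a^\flat:\nabla Z\Bigr|\leq C(K)\,\gamma^3\|Z\|_{W^{1,1}} .
$$
\end{lemma}

\begin{proof}
Let $x\in{\rm supp}\,Z$. As $|\dd_t\vr|\leq C\gamma$, we have $|\vr(t,y)|\leq C\gamma(1+|x-y|)$. Hence
$$
\dd_ta-\kappa_0\Delta a=(\kappa-\kappa_0)\Delta a-u\cdot\nabla a=O\bigl(\gamma^2(1+|x-y|)\bigr)
$$
at the point $y$, and Duhamel's formula gives $|\nabla a-\nabla a^\flat|(t,x)\leq C\gamma^2$. On ${\rm supp}\,Z$ we thus have $\rho u=u+O(\gamma^3)$ and $\rho v\otimes v=\nabla a^\flat\otimes\nabla a^\flat+O(\gamma^3)$. Now use \eqref{weak}.
\end{proof}

We shall also use the identity $\int\nabla\phi\otimes\nabla\phi:\nabla Z=-\int\Delta\phi\;Z\cdot\nabla\phi$. Two cases have to be considered.

\medbreak
\emph{The case $0<s<1+d/p$.} Let $\beta=1-s/(1+d/p)\in\,]0,1[$. Take $\alpha<1$ slightly larger than $1-\beta$, so that
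$$
\theta:=s-\alpha+(\beta-1)d/p\qquad\mbox{satisfies}\qquad\theta<0<\theta+1-\alpha .
$$
For large $\nu$ put $\eps=\nu^{-\alpha}$ and $R=\nu^\beta$, and define
$$
\vr_0=\eps\,\chi(x/R)(\cos x_1+\cos2x_2),\qquad Z_0=(-\dd_2,\dd_1,0,\dots,0)\bigl(\chi(x/R)\sin x_1\sin2x_2\bigr).
$$
These functions $\vr_0$ are bounded in every $B^\sigma_{\infty,1}$, and they obey the common profile $C\tau^{-\beta d/\alpha}$. By Theorem \ref{th:wp}, the solutions with $u_0=0$ exist on a common interval $[0,t_0]$, $t_0\leq1$, and are bounded in $B^{13}_{\infty,1}$.

Comparing them with the trivial solution, Proposition \ref{p:stab} gives $|\vr|_0+|u|_0\leq C\eps\log R$. By interpolation, $|\vr|_2+|u|_2\leq C\gamma$ with $\gamma=\eps^{5/6}$. Then \eqref{uquad} gives $\|u\|_\Li\leq C\gamma^2$. So Lemma \ref{l:exp} applies to $Z=\Delta^kZ_0$, with an error $O(\eps^{5/2}R^d)$.

Up to terms which tend to $0$ in $W^{2,\infty}$ as $\nu\to\infty$, we have $a^\flat/\eps=\kappa_0\chi(x/R)\phi$ and $Z=(-5)^k\chi(x/R)z$, where
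$$
\phi=e^{-\kappa_0t}\cos x_1+e^{-4\kappa_0t}\cos2x_2,\qquad z=(-2\sin x_1\cos2x_2,\ \cos x_1\sin2x_2,\ 0,\dots,0).
$$
The periodic function $-\Delta\phi\;z\cdot\nabla\phi$ has mean $\frac32e^{-5\kappa_0t}$. Hence $\int u(t_0)\cdot Z=(c+o(1))\,\eps^2R^d$ with $c\neq0$. By \eqref{dual},
$$
\|\vr_0^\nu\|_{B^s_{p,1}}\leq C\nu^{\theta}\longrightarrow0,\qquad\|u^\nu(t_0/\nu^2)\|_{B^s_{p,\infty}}\geq c'\nu^{\theta+1-\alpha}\longrightarrow\infty .
$$
As $\|\vr_0^\nu\|_\Li\leq2\eps\to0$, this proves the theorem in the first case.

\medbreak
\emph{The case $s=1+d/p$, $r>1$.} Fix $Z=\Delta^kZ_0$ with $f:=Z^1\not\equiv0$, and let $\psi=x_1\chi(x)$. For a small $\eps>0$ and an integer $n$, set
$$
\bar\vr=\eps\,n^{-1/r}\sum_{i=1}^n2^{-i}\psi(2^ix),\qquad\vr_0=\bar\vr+\eps\,\nu^{-1}f(\nu x).
$$
Since $2^{js}\|\Dj(2^{-i}\psi(2^i\cdot))\|_{L^p}\leq C2^{-|i-j|}$, we have $\|\vr_0\|_{B^s_{p,r}}+\|\vr_0\|_\Li\leq C\eps$, uniformly in $n$ and $\nu\geq1$. Also $\bar\vr(0)=0$ and $\nabla\bar\vr(0)=\xi:=\eps\,n^{1-1/r}e_1$.

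Keep $\eps$ and $n$ fixed, and let $\nu\to\infty$. The functions $\vr_0$ are supported in a fixed ball, with $|\vr_0|_1\leq C$ and $|\vr_0|_2\leq C\nu$. So the solutions with $u_0=0$ exist on a fixed interval. They satisfy $|\vr|_1+|u|_1\leq C$ and, by \eqref{env}, $|\vr|_2\leq C\nu$. Then \eqref{uquad} gives $\|u(t)\|_\Li\leq C\nu t$.

It follows that $(\wt\rho,\wt u)=(\rho^{1/\nu},u^{1/\nu})$ satisfies the assumptions of Lemma \ref{l:exp}, with $t_0=1$, $\gamma=1/\nu$ and $K$ independent of $\nu$. Moreover $\nu\nabla a(\wt\rho_0)$ is bounded and converges pointwise to $\kappa_0(\xi+\eps\nabla f)$. With $f^\flat=e^{\kappa_0t\Delta}f$, we deduce that
\begin{align*}
\lim_{\nu\to\infty}\nu^2\int\wt u(1)\cdot Z&=-\kappa_0^2\,\eps\int_0^1\!\!\int\Delta f^\flat\;Z\cdot(\xi+\eps\nabla f^\flat)\\
&=\kappa_0\,\eps^2n^{1-1/r}\int\bigl(f-e^{\kappa_0\Delta}f\bigr)f+O(\eps^2),
\end{align*}
where the $O(\eps^2)$ term does not depend on $n$. The last integral is positive, by Plancherel's theorem. Since $1+s-d/p=2$, \eqref{dual} gives
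$$
\liminf_{\nu\to\infty}\|u(\nu^{-2})\|_{B^s_{p,\infty}}\geq c\,\eps^2\bigl(n^{1-1/r}-C\bigr).
$$
Choose first $\eps$ small, then $n$ large, then $\nu$ large. Theorem \ref{th:infl} is proved. \qed

\appendix
\section{Proof of Lemma \ref{l:prod}}

The only property of the weight that we need, besides the bounds on $w_{j+1}/w_j$, is their consequence
\begin{equation}\label{A1}
\sum_jw_j\,2^{-n(j-k)_+}\leq Cw_k\qquad\mbox{for }n>\sigma .
\end{equation}
We use Bony's decomposition $fg=T_fg+T_gf+R(f,g)$, where $T_fg=\sum_kS_{k-1}f\,\Delta_kg$, and we put $T'_fg=T_fg+R(f,g)$. By spectral localization,
\begin{equation}\label{A2}
\|\Dj T_fg\|_{L^p}\leq C\|f\|_\Li\sum_{|k-j|\leq4}\|\Delta_kg\|_{L^p},\qquad\|\Dj R(f,g)\|_{L^p}\leq C\|f\|_\Li\sum_{k\geq j-4}\|\Delta_kg\|_{L^p}.
\end{equation}

(i) The product estimate follows from \eqref{A1} and \eqref{A2}. Next, if $\|\nabla^\ell\phi_k\|_\Li\leq C2^{k\ell}$ for $\ell\leq n$, then
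$$
\|\Dj(\phi_k\Delta_kf)\|_{L^p}\leq C2^{-n(j-k)_+}\|\Delta_kf\|_{L^p},
$$
so $\|\sum_k\phi_k\Delta_kf\|_w\leq C\|f\|_w$ by \eqref{A1}. Taking $\phi_k=\phi$ gives the multiplier estimate. Taking $\phi_k=\int_0^1\Phi'(S_kf+\theta\Delta_kf)\,d\theta$ gives the composition estimate. For dilations, note that $(\Delta_kf)(\theta\,\cdot)$ has the same sup norm as $\Delta_kf$ and has its spectrum in a ball of radius $C2^k$.

(ii) With summation over $i$,
\begin{equation}\label{A3}
[y\cdot\nabla,\Dj]f=[T_{y^i},\Dj]\dd_if+T'_{\Dj\dd_if}\,y^i-\Dj T'_{\dd_if}\,y^i .
\end{equation}
By the mean value theorem applied to the kernel of $\Dj$, the $L^p$ norm of the first term is at most $C\|\nabla y\|_\Li\sum_{|k-j|\leq4}\|\Delta_kf\|_{L^p}$. The other two are at most $C\|\nabla f\|_\Li\sum_{k\geq j-4}\|\Delta_ky\|_{L^p}$. Now sum, using \eqref{A1}.

(iii) For any vector field $y$,
\begin{equation}\label{A4}
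y\cdot\nabla f=T_{y^i}\dd_if+T_{\dd_if}\,y^i+\dd_iR(y^i,f)-R(\dv y,f).
\end{equation}
Take $y=z$, so that the last term vanishes, and apply \eqref{A2}.

(iv) For the first estimate, we have $|T_fg|_0\leq C\|f\|_\Li|g|_0$ and $|T'_gf|_0\leq C\|g\|_\Li\|f\|_{C^{1/2}}$. The second follows from \eqref{A4} and \eqref{A2}. For the third, we return to \eqref{A3}. The first term is treated as in (ii). The second is bounded in $\Li$ by
$$
C2^j\|\Dj f\|_\Li\sum_{k\geq j-4}\|\Delta_ky\|_\Li\leq C\|\Dj f\|_\Li|y|_1 .
$$
For the last term, we write $T'_{\dd_if}\,y^i=T_{\dd_if}\,y^i+\dd_iR(y^i,f)-R(\dv y,f)$. Its $|\cdot|_0$ norm is at most $C\|f\|_\Li(|y|_1+|\dv y|_1)$. The same proof applies to $\Dj\cP$ for $j\geq0$, since this operator is also a smooth multiplier supported in an annulus of size $2^j$. \qed

\end{document}
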